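\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{\Large\bfseries Optimal mean-field stability for repulsive Coulomb flows\\
at bounded density in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
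\maketitle

\begin{abstract}
We compare the repulsive Coulomb particle flow with a mean-field solution whose
density is only bounded. The known estimate at this regularity raises the
initial error to a power $\gamma_T<1$ that decays with time. We show that in
dimensions two and three no power is lost. On every finite interval, the
normalized squared Wasserstein distance of the $N$-particle law, the modulated
energy, and the integrated mean-square force error are bounded by the initial
error times $\exp(C\sqrt{\log N})$. For tensorized data this gives the rate
$N^{-2/d+o(1)}$. A construction with nested ellipsoids shows that the
amplification factor is optimal up to the value of $C$. The proof rests on an
identity for the limiting equation: along a characteristic, the squared strain
at scale $r$ has time integral $O(\log(1/r))$, although its instantaneous size
may be $\log^2(1/r)$. We turn this identity into a Muckenhoupt weight for the
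modulated energy. The lower bound and the estimates for the limiting equation
hold in every dimension $d\ge2$. The upper bound for particles remains open
for $d\ge4$.
\end{abstract}

\section{Introduction}

\subsection{Model and motivation}
Let $g$ be the fundamental solution of $-\Delta$ in $\R^d$, $d\ge2$, with
$g=-(2\pi)^{-1}\log|x|$ for $d=2$. Put $K=-\nabla g$, so that
$\nabla\cdot K=\delta_0$. We study the particle system
\begin{equation}\label{eq:particles}
 \dot x_i=\frac1N\sum_{j\ne i}K(x_i-x_j),\qquad 1\le i\le N,
\end{equation}
and its mean-field equation
\begin{equation}\label{eq:mf}
 \partial_t\rho+\nabla\cdot(\rho v)=0,\qquad v=K*\rho .
\end{equation}
Bounded densities form the scaling-critical class for \eqref{eq:mf}. In this
class $v$ is log-Lipschitz, and an Osgood argument gives H\"older stability
with an exponent that decays in time. For the planar Euler equation the
corresponding loss of regularity of the flow does occur \cite{BC}. We ask
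whether the loss is real for \eqref{eq:particles}--\eqref{eq:mf}, and what the
true amplification of errors is.

\subsection{Related work}
The modulated energy method of Duerinckx \cite{Du} and Serfaty \cite{Se},
combined with sharp commutator estimates (see \cite{RS}), gives the rate
\[
 \delta_N:=\frac{1+\log N}{N}\quad(d=2),\qquad \delta_N:=N^{-2/d}\quad(d\ge3)
\]
when $v$ is Lipschitz. Lee and Ghosal \cite{LG} recently obtained this rate
uniformly in time for a Coulomb flow with a target on the torus, with smooth
positive data. Nguyen and Serfaty \cite{NS} treat more general kernels around
regular solutions.

Rosenzweig \cite{R1,R2} reached bounded densities for conservative flows by
mollifying the velocity. Hess-Childs, Rosenzweig, and Serfaty \cite{HRS} showed
that the commutator estimate fails if $\nabla v$ is only in $\BMO$. They also
obtained rates under critical Sobolev assumptions, which a bounded density need
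not satisfy.

The closest result, and to our knowledge the best one for \eqref{eq:particles}
at bounded density, is due to Jiang, Qiao, Wu, and Zhang
\cite[Theorem~2.1]{JQWZ}. For every $d\ge2$ they bound the error on $[0,T]$ by
\begin{equation}\label{eq:old}
 C\bigl(a_N^{\gamma_T}+a_N\bigr),\qquad
 \gamma_T=(1+T\|\rho_0\|_\infty)^{-c_d},
\end{equation}
where $a_N$ is the initial error. We use their formulation of the problem and
their idea of absorbing the rough part of $v$ into the force dissipation.

Several other ingredients have precedents. Smeared charges and the
stress-tensor integration by parts are standard in the modulated energy method
\cite{Du,Se}. Weights that decay along the flow where the velocity is rough
were used by Bresch and Jabin \cite{BJ}. Our weight involves a logarithmic
derivative of $\rho$, an operator used in mixing estimates by L\'eger
\cite{Le}. The symmetrization in Lemma~\ref{lem:local} is of the kind used for
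point vortices \cite{Sch}. The example in Section~\ref{sec:lower} is modelled
on staircase laminates \cite{Fa}.

\subsection{Main contributions}
\begin{enumerate}
\item \emph{No loss of exponent.} For $d=2,3$, under the hypotheses of
\cite{JQWZ}, we replace \eqref{eq:old} by $Ca_N\exp(C\sqrt{\log N})$.
\item \emph{Optimality.} For every $d\ge2$ and $T>0$, an initial error of order
$\delta_N$ can be amplified by $\exp(c\sqrt{\log N})$.
\item \emph{The limiting equation.} For every $d\ge2$, the characteristic flow
has modulus of continuity $r\exp(C\sqrt{\log(1/r)})$, and the velocity depends
on its initial value with the same modulus in $L^p$, $2\le p<\infty$.
\end{enumerate}

\subsection{Outline of the proof and organization}
Let $\rho^r$ and $S^r$ be the density and the velocity gradient mollified at
scale $r$. In Section~\ref{sec:limit} we prove that
\[
 (\partial_t+v\cdot\nabla)\rho^r=-\tfrac12\,r\partial_r|S^r|^2+O(1).
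\]
The right-hand side telescopes over scales, while $\rho^r$ stays bounded. Hence
the strain accumulated along one trajectory is $O(\sqrt{\log(1/r)})$. The
largest strain may sit on different trajectories at different times, so this
gain must be exploited through a weight. Section~\ref{sec:weights} constructs a
weight on which singular integrals remain bounded. Section~\ref{sec:identities}
differentiates a weighted particle energy and controls particle clusters by the
dissipation. Section~\ref{sec:proof} chooses the mollification scale at each
point by a minimization and proves the main theorem. Section~\ref{sec:lower}
contains the lower bound.

\section{Main results}
Constants $c,C>0$ depend only on $d$, unless a further dependence is indicated.

\subsection{Notation for the theorem statements}
Let $\rho_0\in\mathcal P_2(\R^d)\cap L^\infty$ and $M_0=\|\rho_0\|_\infty$. We
use the following known facts. Equation \eqref{eq:mf} has a unique global
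bounded solution $\rho\in C([0,\infty);\mathcal P_2)$, and
\begin{equation}\label{eq:decay}
 \|\rho_t\|_\infty\le M_0/(1+tM_0)
\end{equation}
\cite[Theorems~3.1, 4.1, 5.1]{SV}. The field $v$ is bounded, continuous, and
log-Lipschitz in space, and $\rho_t$ is the image of $\rho_0$ under its flow
$X_t$. Particles starting from distinct positions exist for all time and never
collide. For these two statements see \cite[Section~5 and Appendix~C]{JQWZ}.
For compactly supported data \cite{BLL},
\begin{equation}\label{eq:lagr}
 \rho_t(X_t(x))=\rho_0(x)/(1+t\rho_0(x))\qquad\text{for a.e. }x.
\end{equation}
Solutions of any other mass are obtained by the dilation $\rho(t,\kappa x)$.

With $\mu_N=N^{-1}\sum_i\delta_{x_i}$, define
\[
 F_N=\iint_{x\ne y}g(x-y)\dd(\mu_N-\rho)(x)\dd(\mu_N-\rho)(y),\qquad
 e_i=\dot x_i-v(x_i),\qquad r_N=\frac1N\sum_i|e_i|^2 .
\]
An initial law $\rho_N^0\in\mathcal P_2((\R^d)^N)$ is always assumed to give no
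mass to collisions. We denote by $\rho_N(t)$ its image under
\eqref{eq:particles}, and set $\overline r_N=\int r_N\dd\rho_N(t)$ and
\[
 \mathcal D_N(t):=\frac1NW_2^2(\rho_N(t),\rho_t^{\otimes N})
 +\int|F_N|\dd\rho_N(t)+\delta_N .
\]
Since $F_N\ge-C_{M_0}\delta_N$ (Lemma~\ref{lem:pairs} and scaling),
$\mathcal D_N(0)$ is comparable to the quantity $a_N$ in \eqref{eq:old}, with
constants depending on $M_0$.

\subsection{Coulomb interactions with bounded limiting density}
\begin{theorem}[Mean-field estimate without loss of exponent]\label{thm:main}
Let $d\in\{2,3\}$, $T>0$, $N\ge2$, and
$\rho_0\in\mathcal P_2(\R^d)\cap L^\infty$. For every initial law,
\begin{equation}\label{eq:main}
 \sup_{0\le t\le T}\mathcal D_N(t)+\int_0^T\overline r_N\dd t
 \le C_{T,M_0}\exp\!\Bigl(C\log(2+TM_0)\sqrt{\log N}\Bigr)\,\mathcal D_N(0).
\end{equation}
\end{theorem}

\begin{corollary}[Tensorized data]\label{cor:product}
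If moreover $\rho_N^0=\rho_0^{\otimes N}$, the left-hand side of
\eqref{eq:main} is at most
\[
 C_{T,\rho_0}\,\delta_N\exp\!\Bigl(C\log(2+TM_0)\sqrt{\log N}\Bigr)
 =N^{-2/d+o(1)} .
\]
The same bound holds for $k^{-1}W_2^2(\rho_{N,k}(t),\rho_t^{\otimes k})$, where
$\rho_{N,k}$ is the marginal of order $k\le N$ and $t\le T$.
\end{corollary}

\begin{theorem}[Optimality]\label{thm:lower}
Let $d\ge2$ and $0<T\le1$. There is $c_T>0$ with the following property. For
every large $N$ there are probability densities $\rho_0,\sigma_0\le1$,
supported in a ball independent of $N$, such that the initial law
$\rho_N^0=\sigma_0^{\otimes N}$ satisfies
\[
 \mathcal D_N(0)\le C\delta_N,\qquad
 \frac1NW_2^2(\rho_N(T),\rho_T^{\otimes N})
 \ge\delta_N\exp\bigl(c_T\sqrt{\log N}\bigr).
\]
\end{theorem}

Thus, for $d=2,3$ and fixed $T$, the worst error on $[0,T]$ among data with
$M_0\le1$ and $\mathcal D_N(0)\le C\delta_N$ lies between
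$\delta_Ne^{c_T\sqrt{\log N}}$ and $\delta_Ne^{C_T\sqrt{\log N}}$.

\begin{remark}\label{rem:scope}
We do not prove \eqref{eq:main} for $d\ge4$. The restriction enters only in
Lemma~\ref{lem:local}. For $d=2,3$ and fixed $T$, \eqref{eq:main} improves on
\eqref{eq:old} whenever $\log(1/a_N)\gg\sqrt{\log N}$, in particular for every
algebraic rate. For more slowly converging data, \eqref{eq:old} can still be
better. Theorem~\ref{thm:lower} does not assert that $\sigma_0=\rho_0$.
\end{remark}

\subsection{Stability of the limiting equation}
\begin{theorem}\label{thm:cont}
Let $d\ge2$, and let $\rho$ be a solution as above with $0\le\rho_0\le1$ and
$\int\rho_0\le1$.
\begin{enumerate}
\item[(i)] Let $\dot y=v(y)$ and $\dot x=v(x)+e(t)$ on $[0,1]$. If $a>0$ and
$|x(0)-y(0)|+\int_0^1|e|\le a$, then
\[
 \sup_{t\le1}|x(t)-y(t)|\le a\exp\bigl(C\sqrt{\log(2+1/a)}\bigr).
\]
The same estimate holds backward in time.
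\item[(ii)] Let $2\le p<\infty$ and $R\in L^\infty(0,1;L^p)$. Let $\sigma$ be a
weakly continuous solution of
$\partial_t\sigma+\nabla\cdot(\sigma K*\sigma)=\nabla\cdot R$ with
$\|\sigma_t\|_1,\|\sigma_t\|_\infty\le2$. If $0<a\le1/e$ and
$\|K*(\sigma_0-\rho_0)\|_p+\int_0^1\|R\|_p\le a$, then
\[
 \sup_{t\le1}\|K*(\sigma_t-\rho_t)\|_p\le a\exp\bigl(C_p\sqrt{\log(1/a)}\bigr).
\]
\end{enumerate}
\end{theorem}

\section{The limiting Coulomb equation}\label{sec:limit}
From now on, unless stated otherwise, $t\in[0,1]$, $0\le\rho\le1$, and
$\int\rho\le1$. Fix a radial $\chi\in C_c^\infty(B_1)$ with $\chi\ge0$ and
$\int\chi=1$. Write $\chi_r=r^{-d}\chi(\cdot/r)$, $h^r=h*\chi_r$, and
$S^r=\nabla v^r$. The matrix $S^r$ is symmetric and has trace $\rho^r$.

\subsection{Field estimates}
Newton's theorem gives $K*\chi_r(z)=K(z)\int_{B_{|z|}}\chi_r$. Hence
$r\partial_r(K*\chi_r)=-z\chi_r$, and
\begin{equation}\label{eq:scale}
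 r\partial_rv^r=-(z\chi_r)*\rho,\qquad
 r\partial_rS^r=-\rho^rI-(z\otimes\nabla\chi_r)*\rho .
\end{equation}
Also $|\nabla^k(K*\chi_r)|\le C(r+|z|)^{1-d-k}$ for $k\le2$. It follows that
\begin{equation}\label{eq:field}
 |v-v^r|\le Cr,\qquad |\partial_rv^r|+r|\partial_rS^r|+r|\nabla S^r|\le C,
 \qquad |S^r|\le C\log(2+1/r),
\end{equation}
and, by Taylor's formula for $v^r$,
\begin{equation}\label{eq:taylor}
 |v(x+z)-v(x)-S^r(x)z|\le Cr\qquad\text{for }|z|\le200r .
\end{equation}
By \eqref{eq:mf}, the fields $\rho^r$, $v^r$, $S^r$ are Lipschitz in time for
each $r>0$.

\subsection{The strain identity}
\begin{proposition}\label{prop:strain}
Let $0<r\le1$, and let $u=v$ or $u=v^{r'}$ with $r'\le r$. Then
\begin{equation}\label{eq:strain}
 (\partial_t+u\cdot\nabla)\int_r^1\rho^s\,\frac{\dd s}{s}
 =\frac12|S^r|^2+O\Bigl(1+\log\frac1r\Bigr).
\end{equation}
Consequently, along every integral curve $y$ of $u$,
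\begin{equation}\label{eq:L2strain}
 \int_0^1|S^r(t,y(t))|^2\dd t\le C\log(2+1/r).
\end{equation}
\end{proposition}

\begin{proof}
Mollify \eqref{eq:mf} and use \eqref{eq:taylor}, then \eqref{eq:scale}:
\begin{align*}
 (\partial_t+v\cdot\nabla)\rho^s(x)
 &=\int\nabla\chi_s(z)\cdot\bigl(v(x)-v(x-z)\bigr)\rho(x-z)\dd z\\
 &=S^s:\bigl((z\otimes\nabla\chi_s)*\rho\bigr)+O(1)
 =-\tfrac12\,s\partial_s|S^s|^2-(\rho^s)^2+O(1).
\end{align*}
For $s\ge r$, replacing $v$ by $u$ on the left adds $O(r/s)=O(1)$. Integrate
against $\dd s/s$ and use $|S^1|\le C$. This proves \eqref{eq:strain}. Since
$0\le\int_r^1\rho^s\dd s/s\le\log(1/r)$, integration in time gives
\eqref{eq:L2strain}.
\end{proof}

For $r\ge1$, \eqref{eq:L2strain} follows directly from \eqref{eq:field}.

\begin{proof}[Proof of Theorem~\ref{thm:cont}\textup{(i)}]
Let $z(t)=|x(t)-y(t)|+a-|x(0)-y(0)|-\int_0^t|e|$. Then $z(0)=a$,
$z\ge|x-y|$, and $z'\le|v(x)-v(y)|$. Where $z\ge a$, estimate
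\eqref{eq:taylor} at scale $z$ and the bound $r|\partial_rS^r|\le C$ give
\[
 z'\le C\bigl(1+|S^a(t,y)|+\log(z/a)\bigr)z .
\]
Gronwall's lemma for $\log_+(z/a)$ yields
$\log_+(z/a)\le C\int_0^1(1+|S^a(t,y)|)\dd t$. Now apply Cauchy--Schwarz and
\eqref{eq:L2strain}. The argument does not use the direction of time.
\end{proof}

\section{Transported weights}\label{sec:weights}
Let $\PP=\nabla\Delta^{-1}\nabla\cdot$ be the projection onto gradients, and
let $\Mx$ be the centered maximal operator. We use the following classical
facts; see \cite[Chapters~IV, V, VII]{St} and, for the second, \cite{CR}.
\begin{enumerate}
\item[(H1)] Let $q$ range over a compact subset of $(1,\infty)$. There is $c>0$
such that, if $\|\log\omega\|_{\BMO}\le c$, then $\PP$ and $\Mx$ are bounded on
$L^q(\omega)$, uniformly in $q$ and $\omega$. This combines the
John--Nirenberg inequality with the $A_q$ theorems.
\item[(H2)] If $h\not\equiv0$ is bounded, then $\|\log\Mx h\|_{\BMO}\le C$.
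\item[(H3)] (Cotlar--Stein.) For self-adjoint operators $T_s$ on $L^2$ and an
interval $I$,
$\|\int_IT_s\dd s/s\|\le\sup_{s\in I}\int_I\|T_sT_{s'}\|^{1/2}\dd s'/s'$.
\end{enumerate}
Fix $0<\eps_0\le1/e$, and put
\[
 L=\log(1/\eps_0),\qquad u=v^{\eps_0},\qquad D_t=\partial_t+u\cdot\nabla .
\]
Let $\mathcal A$ be the set of $\frac1{100}$-Lipschitz functions
$\eps:\R^d\to[\eps_0,1]$.

\subsection{Construction of the weight}
The integral in \eqref{eq:strain} can have mean oscillation of order $L$, which
is too large for (H1). We correct it by the same integral taken over
transported balls. The correction varies slowly along the flow and removes most
of the oscillation.

\begin{proposition}\label{prop:theta}
There is a Lipschitz function $\Theta(t,x,r)$ on
$[0,1]\times\R^d\times[\eps_0,1]$, with $\Theta(t,x,1)=0$, such that
\begin{gather}
 r|\partial_r\Theta|\le1,\qquad r|\nabla\Theta|\le C,\qquad
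 D_t\Theta\le-\tfrac12|S^r|^2+CL,\label{eq:theta}\\
 \|\Theta(t,\cdot,\eps(\cdot))\|_{\BMO}\le C\sqrt L
 \qquad\text{for all }t\in[0,1],\ \eps\in\mathcal A .\label{eq:bmo}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: transported averages.} By \eqref{eq:L2strain}, the flow of $u$
and its inverse $Y=Y_t$ are $A$-Lipschitz, with $A=e^{C\sqrt L}\ge e$. The
Jacobian of the flow lies in $[1,e]$, because $0\le\nabla\cdot u\le1$. For
$\eps_0\le s\le1$ put
\[
 n_s(z)=\int\chi_{As}(z-Yy)\dd y\in[1,e],\qquad
 p_s(x,y)=\int\frac{\chi_{As}(z-Yx)\,\chi_{As}(z-Yy)}{n_s(z)}\dd z .
\]
This is a variant of Coifman's approximation of the identity \cite{DJS}. The
kernel $p_s$ is symmetric, and $\int p_s\dd y=1$. Let $T_s$ be the operator
with kernel $k_s(x,y)=p_s(x,y)-\chi_s(x-y)$, and define
\[
 \Theta(t,x,r)=\int_r^1T_s\rho_t(x)\,\frac{\dd s}{s}.
\]
The kernel $k_s$ is symmetric, vanishes for $|x-y|>2A^2s$, and satisfies
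\begin{equation}\label{eq:kernel}
 \int k_s\dd y=0,\qquad \int|k_s|\dd y\le2,\qquad
 \int|\nabla_xk_s|\dd y\le C/s .
\end{equation}
As $T_s\rho$ is a difference of two averages of $\rho$, we have
$|T_s\rho|\le1$. The first two bounds in \eqref{eq:theta} follow.

Let $m_s(z)=\int\chi_{As}(z-Yy)\rho(y)\dd y$. Since $D_tY=0$,
\[
 |\partial_tn_s|\le C,\qquad
 |\partial_tm_s|=\Bigl|\int(v-u)\cdot\nabla_y[\chi_{As}(z-Yy)]\,\rho\dd y\Bigr|
 \le C\eps_0/s\le C .
\]
Therefore $\int p_s(x,y)\rho(y)\dd y=\int\chi_{As}(z-Yx)(m_s/n_s)(z)\dd z$ has
bounded derivative $D_t$. Together with \eqref{eq:strain}, this gives the last
bound in \eqref{eq:theta}.

\emph{Step 2: almost orthogonality.} For $s\le s'$, \eqref{eq:kernel} shows
that $T_sT_{s'}$ has norm at most $C\min\{1,A^2s/s'\}$ on $L^\infty$ and at
most $4$ on $L^1$. By interpolation and (H3),
\begin{equation}\label{eq:cotlar}
 \Bigl\|\int_IT_s\frac{\dd s}{s}\Bigr\|_{L^2\to L^2}\le C\log A
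 \qquad\text{for every interval }I\subset[\eps_0,1].
\end{equation}
Let $\Theta_0=\Theta(t,\cdot,\eps_0)$, and let $B$ be a ball of radius $R$.
Split the integral defining $\Theta_0$ into three ranges. For $s\le R/A^2$ we
have $T_s\rho=T_s(\rho1_{3B})$ on $B$, so by \eqref{eq:cotlar} this part has
root mean square at most $C\log A$ on $B$. The range $R/A^2\le s\le R$
contributes at most $2\log A$ pointwise. The range $s\ge R$ has oscillation at
most $C$ on $B$. Hence $\|\Theta_0\|_{\BMO}\le C\log A$.

\emph{Step 3: variable scales.} By \eqref{eq:kernel},
$\|T_s\chi_r(x-\cdot)\|_1\le C\min\{1,A^2s/r\}$. By symmetry of $T_s$, the same
bound holds for $|\chi_r*T_s\rho|$. Integrating over $s\in[\eps_0,r]$ and using
$r|\nabla\Theta|\le C$, we get
\[
 \Theta(t,x,r)=\chi_r*\Theta_0(x)+O(\log A).
\]
Let $B=B(x_0,R)$. If $R\le\eps(x_0)$, then $\Theta(t,x,\eps(x))$ has
oscillation at most $C$ on $B$, by \eqref{eq:theta}. Otherwise $\eps\le2R$ on
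$B$. If $c_B$ is the mean of $\Theta_0$ over $3B$, then
\[
 |\Theta(t,x,\eps(x))-c_B|\le C\Mx\bigl((\Theta_0-c_B)1_{3B}\bigr)(x)+C\log A
 \qquad(x\in B).
\]
The $L^2$ maximal inequality and the John--Nirenberg inequality give
\eqref{eq:bmo}.
\end{proof}

\subsection{Weighted stability in the continuum}
\begin{lemma}\label{lem:transport}
Let $2\le p<\infty$, and let $E\in W^{1,p}$ be curl free. Let $V$ be a bounded
Lipschitz field and $w>0$ a bounded Lipschitz function. With
$G=\PP(w|E|^{p-2}E)$,
\[
 -\int(G\cdot V)\,\nabla\cdot E=\frac1p\int(V\cdot\nabla w)|E|^p
 +O\Bigl(\int|\nabla V|\bigl(|G||E|+w|E|^p\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to the stated error. Both $E$ and
$G\in W^{1,p'}$ are curl free, so integration by parts gives
\[
 \int(G\cdot V)\nabla\cdot E\simeq-\int E\cdot(V\cdot\nabla)G
 \simeq\int G\cdot(V\cdot\nabla)E\simeq\int G\cdot\nabla(V\cdot E).
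\]
In the last integral $G$ may be replaced by $w|E|^{p-2}E$. The result is
$\simeq p^{-1}\int wV\cdot\nabla|E|^p\simeq-p^{-1}\int(V\cdot\nabla w)|E|^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}\textup{(ii)}]
Here constants may depend on $p$. Take $\eps_0=a$ and $\lambda=c/\sqrt L$ with
$c$ small, and put $w=e^{\lambda\Theta(t,x,\eps_0)}$. Then
$w^{\pm1}\le e^{\sqrt L}$. The field $E=K*(\sigma-\rho)$ solves
\[
 \partial_tE=-\PP\bigl(u\,\nabla\cdot E+\sigma E+(v-u)(\sigma-\rho)-R\bigr),
\]
and is Lipschitz in time with values in $L^p$. Let
$\omega=\lambda^{-1}+|\nabla u|$ and $G=\PP(w|E|^{p-2}E)$.
Lemma~\ref{lem:transport} gives
\[
 \frac{\dd}{\dd t}\int w|E|^p\le\int(D_tw)|E|^p
 +C\int\omega\bigl(|G||E|+w|E|^p\bigr)+C\|G\|_{p'}(\eps_0+\|R\|_p).
\]
Since $\|\nabla u\|_{\BMO}\le C$, we have $\|\log\omega\|_{\BMO}\le C\lambda$.
By \eqref{eq:bmo}, (H1) applies on $L^{p'}(\omega w^{1-p'})$ if $c$ is small.
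H\"older's inequality then gives $\int\omega|G||E|\le C\int\omega w|E|^p$. By
\eqref{eq:theta},
\[
 D_tw+C\omega w\le\bigl(-\tfrac\lambda2|\nabla u|^2+C|\nabla u|+C\lambda L
 +C\lambda^{-1}\bigr)w\le C\sqrt L\,w .
\]
Thus $y=(\int w|E|^p)^{1/p}$ satisfies
$y'\le C\sqrt L\,y+e^{C\sqrt L}(\eps_0+\|R\|_p)$. Gronwall's lemma concludes
the proof.
\end{proof}

\section{Basic identities and estimates for the particles}\label{sec:identities}

\subsection{The energy measure}
Let $\rho$ have unit mass, and put $\eta=N^{-1/d}$. Define
\[
 \mu^\eta=\mu_N*\chi_\eta,\qquad E=K*(\mu^\eta-\rho)\in H^1,\qquad
 f=g-g*\chi_\eta*\chi_\eta .
\]
By Newton's theorem, $f\ge0$ vanishes for $|z|\ge2\eta$ and
$|\nabla f|\le|K|$. Moreover $f\ge c|z|^{2-d}$ for $|z|\le c\eta$. Set
\[
 \phi_i=\frac1N\sum_{j\ne i}f(x_i-x_j),\qquad
 \psi_i=\frac1N\sum_{j\ne i}|x_i-x_j|^{2-d}1_{\{|x_i-x_j|\le2\eta\}} .
\]
We work with a positive measure and its total mass,
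\[
 \en=|E|^2\dd x+\frac1N\sum_i(\phi_i+\eta^2)\delta_{x_i},\qquad
 \mathcal E=\en(\R^d)\ge\eta^2 .
\]

\begin{lemma}\label{lem:pairs}
For every $d\ge2$ one has $|\mathcal E-F_N|\le C\delta_N$. If $h\ge0$ and
$h^*(x)=\sup_{B(x,4\eta)}h$, then
\begin{equation}\label{eq:pairs}
 \frac1N\sum_ih(x_i)\psi_i+\eta^2\int h\,(\mu^\eta)^2\le C\int h^*\dd\en .
\end{equation}
\end{lemma}

\begin{proof}
Expanding $\int|E|^2$ gives
\[
 \mathcal E-F_N=\eta^2+\frac1N(g*\chi_\eta*\chi_\eta)(0)
 +\frac2N\sum_i\bigl((g-g*\chi_\eta)*\rho\bigr)(x_i)=O(\delta_N).
\]
For \eqref{eq:pairs}, partition $\R^d$ into cubes $Q$ of diameter $c\eta$, and
let $n_Q$ be the number of particles in $Q$. Since $\eta^{2-d}/N=\eta^2$,
\[
 \eta^{2-d}N^{-2}n_Q^2\le\frac CN\sum_{x_i\in Q}(\phi_i+\eta^2).
\]
Pairs at distance at most $c\eta$ contribute at most $C\phi_i$ to $\psi_i$. All
remaining terms on the left of \eqref{eq:pairs} are bounded by sums of
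$C\eta^{2-d}N^{-2}n_Qn_{Q'}\min\{\inf_Qh^*,\inf_{Q'}h^*\}$ over cubes at
distance at most $2\eta$. Now use $2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$.
\end{proof}

\subsection{The weighted energy inequality}
Fix a time. Let $\eps:\R^d\to[\eta,1]$ be $\frac1{100}$-Lipschitz. Let $w$ be
bounded above and away from zero, with $|\nabla w|\le\kappa w/\eps$ for some
$\kappa\in[0,1]$. Write $w_i=w(x_i)$, $\eps_i=\eps(x_i)$, and
\begin{gather*}
 \tilde v(x)=v^{\eps(x)}(x),\qquad S(x)=S^{\eps(x)}(x),\qquad G=\PP(wE),\\
 q_i=G^\eta(x_i)-w_iE^\eta(x_i),\qquad \mathcal R=\frac1N\sum_iw_i|e_i|^2 .
\end{gather*}
By \eqref{eq:field}, $|v-\tilde v|\le C\eps$, $|\nabla\tilde v|\le C(1+|S|)$,
and $|\nabla S|\le C/\eps$. Let $\dot{\mathcal E}[w]$ be the time derivative of
$\int w|E|^2+N^{-1}\sum_iw_i\phi_i$, with the function $w$ and the numbers
$w_i$ held fixed.

\begin{proposition}\label{prop:energy}
For every $d\ge2$,
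\[
 \dot{\mathcal E}[w]\le-\tfrac32\mathcal R+\int(\tilde v\cdot\nabla w)|E|^2
 +C(I_1+I_2+I_3),
\]
where
\begin{align*}
 I_1&=\int w\eps^2\dd(\mu_N+\rho)+\int\frac{|G|^2}{w},\\
 I_2&=\int(1+|S|)w\dd\en+\int(1+|S|)|G|(|E|+\eta\mu^\eta),\\
 I_3&=\frac1N\sum_i\Bigl(\frac{|q_i|^2}{w_i}
 +\kappa^2\frac{w_i\psi_i^2}{\eps_i^2}\Bigr).
\end{align*}
In particular, taking $w\equiv1$, $\eps\equiv1$, and $\kappa=0$,
\begin{equation}\label{eq:crude}
 \mathcal E'+r_N\le C(\mathcal E+1).
\end{equation}
\end{proposition}

\begin{proof}
Let $j_N=N^{-1}\sum_i\dot x_i\chi_\eta(\cdot-x_i)$. Then
$\partial_tE=-\PP(j_N-\rho v)$, and the right-hand side is weakly continuous in
$L^2$. At every time, therefore,
\begin{equation}\label{eq:dE}
 \dot{\mathcal E}[w]=-2\int G\cdot(j_N-\rho v)
 +\frac1{N^2}\sum_{i\ne j}w_i\nabla f(x_i-x_j)\cdot(\dot x_i-\dot x_j).
\end{equation}
Write $\dot x_i=\tilde v(x_i)+p_i$, so that $p_i=e_i+O(\eps_i)$. Then
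\[
 j_N-\rho v=\tilde v\,\nabla\cdot E+\frac1N\sum_ip_i\chi_\eta(\cdot-x_i)+Z,
 \qquad |Z|\le C(1+|S|)\eta\mu^\eta+C\eps\rho .
\]
By Lemma~\ref{lem:transport}, the first term contributes
$\int(\tilde v\cdot\nabla w)|E|^2+O(I_2)$ to \eqref{eq:dE}. The second
contributes $-2N^{-1}\sum_ip_i\cdot G^\eta(x_i)$. The third contributes
$O(I_1+I_2)$.

In the pair sum of \eqref{eq:dE}, the terms containing $\tilde v$ are
$O(N^{-1}\sum_iw_i(1+|S(x_i)|)\psi_i)$, which is $O(I_2)$ by \eqref{eq:pairs}.
Put $\tau_i=-N^{-1}\sum_{j\ne i}\nabla f(x_i-x_j)$. The remaining terms equal
\[
 \frac1{N^2}\sum_{i\ne j}(w_i+w_j)\nabla f(x_i-x_j)\cdot p_i
 =-\frac2N\sum_iw_i\tau_i\cdot p_i
 +O\Bigl(\frac\kappa N\sum_i\frac{w_i\psi_i}{\eps_i}|p_i|\Bigr).
\]
A smeared charge exerts no force on itself. Hence
$E^\eta(x_i)+\tau_i=\dot x_i-v^\eta(x_i)=e_i+O(\eta)$, and the two main terms
add up to
\[
 -\frac2N\sum_i\bigl(e_i+O(\eps_i)\bigr)\cdot
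 \bigl(w_ie_i+O(w_i\eta)+q_i\bigr).
\]
Young's inequality gives the claim. If $w\equiv1$, then $G=E$ and $q_i=0$. If
also $\eps\equiv1$, then $|S|\le C$, and \eqref{eq:crude} follows from
\eqref{eq:pairs}.
\end{proof}

\subsection{Control of clusters by the dissipation}
The term $I_3$ is the cost of moving energy across a nonconstant weight. To
estimate it we need a bound on the local potential of the particles. From here
to the end of Section~\ref{sec:proof}, we take $\eps_0=10\eta$ and assume that
$N$ is so large that $\eps_0\le1/40$. Thus $L\asymp\log N$.

\begin{lemma}\label{lem:local}
Let $d\in\{2,3\}$. Let $B$ be a ball of radius $r\in[\eps_0,1]$ with
$\en(20B)\le C_0r^{d+2}$. Put
\[
 D=r^{-d-2}\frac1N\sum_{x_i\in20B}|e_i|^2,\qquad \Phi=Lr^2(1+D)^{1/2}.
\]
With constants depending on $C_0$, one has $\mu_N(15B)\le Cr^d$ and
\begin{gather}
 \phi_i+\psi_i+\eta^2\le C\Phi\quad(x_i\in B),\qquad
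 \eta^2\mu^\eta\le C\Phi\quad\text{on }2B,\label{eq:pot}\\
 \int_{2B}|h|^2\mu^\eta\le C\Phi\int_{4B}|\nabla h|^2
 \qquad\text{for }h\in H_0^1(4B).\label{eq:trace}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: local mass and energy.} Testing $\mu^\eta=\rho+\nabla\cdot E$
against a cutoff gives the mass bound. We also claim that
\begin{equation}\label{eq:locpair}
 \frac1{N^2}\sum_{i\ne j,\ x_i,x_j\in8B}|x_i-x_j|^{2-d}\le Cr^{d+2}.
\end{equation}
For $d=2$ this follows from the mass bound. Let $d=3$. Pairs at distance at
most $2\eta$ are covered by \eqref{eq:pairs}. By Newton's theorem, the other
pairs contribute at most $C\|\zeta\mu^\eta\|_{\dot H^{-1}}^2$, where $\zeta$ is
a cutoff equal to one on $9B$ and supported in $10B$. Each term of
$\zeta\mu^\eta=\zeta\rho+\nabla\cdot(\zeta E)-\nabla\zeta\cdot E$ has squared
$\dot H^{-1}$ norm at most $Cr^5$. This proves \eqref{eq:locpair}.

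\emph{Step 2: a growth estimate.} Let $x_0\in4B$, and let $n(s)$ be the number
of particles in $B(x_0,s)$. With $H=(1+D)^{1/4}$, we show that
\begin{equation}\label{eq:growth}
 \frac{n(s)-1}{N}\le CH\,r^{(d+1)/2}s^{(d-1)/2},\qquad 0<s\le10r .
\end{equation}
By the mass bound we may assume $s\le cr$. Write
$K-K*\chi_\eta*\chi_r=\vartheta K$. The function $\vartheta$ is radial with
values in $[0,1]$. It vanishes for $|z|\ge2r$, and $\vartheta\ge1/2$ for
$|z|\le2cr$. For $x_i\in6B$,
\[
 \nu_i:=\frac1N\sum_{j\ne i}(\vartheta K)(x_i-x_j)
 =\dot x_i-v^r(x_i)-E^r(x_i)=e_i+O(r),
\]
because $|E^r(x_i)|^2\le Cr^{-d}\en(20B)$.

Let $V_0(x)=(x-x_0)/(s^2+|x-x_0|^2)^{1/2}$. This field is the gradient of a
convex function, $|V_0|\le1$, and $\nabla V_0\ge cs^{-1}I$ on $B(x_0,s)$. Let
$V=\zeta V_0$, where now $\zeta$ is a cutoff equal to one on $B(x_0,r)$ and
supported in $B(x_0,2r)$. Symmetrization gives
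\[
 \frac1N\sum_i\nu_i\cdot V(x_i)
 =\frac1{2N^2}\sum_{i\ne j}(\vartheta K)(x_i-x_j)\cdot\bigl(V(x_i)-V(x_j)\bigr).
\]
The left-hand side is at most $Cr^{d+1}(1+D)^{1/2}$, by Cauchy--Schwarz. On the
right, write
\[
 V(x_i)-V(x_j)=\zeta(x_i)\bigl(V_0(x_i)-V_0(x_j)\bigr)
 +\bigl(\zeta(x_i)-\zeta(x_j)\bigr)V_0(x_j).
\]
By monotonicity of $V_0$, the first part gives a nonnegative term for every
pair, and at least $cs^{1-d}$ for each pair in $B(x_0,s)$. The second part
contributes $O(r^{d+1})$ in total, by \eqref{eq:locpair}. Hence
$n(s)(n(s)-1)N^{-2}s^{1-d}\le Cr^{d+1}H^2$, which gives \eqref{eq:growth}.

\emph{Step 3: potentials.} Take $x_0=x_i$ and sum \eqref{eq:growth} over dyadic
$s\le4\eta$. For $d=2$ the sum is geometric and gives
$\phi_i+\psi_i\le CHr^2$. For $d=3$ each scale contributes $CHr^2$, and
\eqref{eq:growth} shows that $x_i$ has no neighbor within distance $c/(NH)$.
There are thus at most $C\log(2+NH)\le CLH$ relevant scales. This proves the
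first part of \eqref{eq:pot}.

Since $1/N=\eta^d$, \eqref{eq:growth} also gives
$\mu_N(B(x_0,s))\le CHr^{(d+1)/2}s^{(d-1)/2}$ for $\eta\le s\le10r$. The case
$s=\eta$ proves the second part of \eqref{eq:pot}. Let $U\in H_0^1(4B)$ solve
$-\Delta U=\mu^\eta1_{2B}$. These bounds and $d\le3$ give
\[
 0\le U(x_0)\le C\int_0^{8r}\mu^\eta\bigl(B(x_0,s)\cap2B\bigr)s^{1-d}\dd s
 \le C\Phi .
\]
For smooth compactly supported $h$, testing the equation with $h^2/(U+\Phi)$
gives $\int_{2B}h^2\mu^\eta/(U+\Phi)\le\int|\nabla h|^2$. This proves
\eqref{eq:trace}.
\end{proof}

\section{Coulomb flows with bounded density}\label{sec:proof}
Let $d\in\{2,3\}$. We fix $\lambda=c/\sqrt L$, with $c$ a small dimensional
constant.

\subsection{Choice of the mollification scale}
Put $W(t,x,r)=r^{-2\lambda}e^{\lambda\Theta(t,x,r)}$. By \eqref{eq:theta},
\begin{equation}\label{eq:W}
 -3\lambda\le r\partial_r\log W\le-\lambda,\qquad
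 r|\nabla\log W|\le C\lambda,\qquad
 1\le W\le\eps_0^{-3\lambda}\le e^{3\sqrt L}.
\end{equation}
To each $\eps\in\mathcal A$ we associate
\[
 w(x)=W(t,x,\eps(x)),\qquad \omega(x)=e^{\lambda\Theta(t,x,\eps(x))},\qquad
 b=\eps-\eps_0 .
\]
Then $|\nabla w|\le C\lambda w/\eps$, so Proposition~\ref{prop:energy} applies
with $\kappa=C\lambda$. Define
\[
 \mathcal G(t,\eps)=\int w\dd\en_t+\lambda\int\omega\,b^{2-2\lambda}\dd x,
 \qquad \mathcal F(t)=\min_{\eps\in\mathcal A}\mathcal G(t,\eps).
\]
Increasing $\eps$ lowers the weight but raises the second term. The minimum
therefore selects a large scale where the energy is concentrated.

A minimizer exists by the Arzel\`a--Ascoli theorem and Fatou's lemma. For fixed
$N$, the functions $\log w$ and $\log\omega$ are bounded and Lipschitz in
$(t,x)$, uniformly in $\eps$. Hence $\mathcal F$ is continuous. Comparison with
$\eps\equiv\eps_0$ gives
\begin{equation}\label{eq:equiv}
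 \mathcal E\le\mathcal F\le e^{3\sqrt L}\mathcal E .
\end{equation}

\begin{lemma}\label{lem:min}
There is $c_0>0$ such that, if $\mathcal F(t)<c_0\lambda$ and $\eps$ is a
minimizer, then
\begin{gather}
 \en\bigl(B(z,20\eps(z))\bigr)\le C\eps(z)^{d+2}\qquad(z\in\R^d),
 \label{eq:locen}\\
 \int w\eps^2\dd(\mu_N+\rho)\le C\lambda^{-1}\mathcal F+C\eps_0^{2-3\lambda},
 \qquad \int\frac{|G|^2}{w}\le C\mathcal F,\label{eq:G}
\end{gather}
and, for every $\delta>0$,
\begin{equation}\label{eq:I3}
 I_3':=\frac1N\sum_i\Bigl(\frac{|q_i|^2}{w_i}
 +\lambda^2\frac{w_i(\phi_i+\psi_i+\eta^2)^2}{\eps_i^2}\Bigr)
 \le\delta\mathcal R+C_\delta\mathcal F .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the local energy.} If $\eps(z)>1/3$, then $b\ge1/4$ and
$\omega\ge c$ on $B(z,1)$, so $\mathcal F\ge c_0\lambda$. Hence
$r:=\eps(z)\le1/3$, and
$\hat\eps=\max\{\eps,\,3r-|\cdot-z|/100\}$ belongs to $\mathcal A$. Its weight
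satisfies $\hat w\le w$. On $B(z,20r)$ we have $\hat\eps\ge2\eps$, so
$w-\hat w\ge c\lambda w(z)$ there. The set $\{\hat\eps>\eps\}$ lies in
$B(z,300r)$, and on it
\[
 \hat\omega\,\hat b^{2-2\lambda}\le\hat w\hat\eps^2\le9r^2W(t,x,3r)
 \le Cr^2w(z)
\]
by \eqref{eq:W}. Minimality gives
$c\lambda w(z)\en(B(z,20r))\le C\lambda w(z)r^{d+2}$, which is
\eqref{eq:locen}.

By Vitali's lemma, cover $\R^d$ by balls $B_k=B(z_k,r_k)$, $r_k=\eps(z_k)$,
such that the balls $\frac15B_k$ are disjoint. The balls $20B_k$ have bounded
overlap. On $20B_k$ we have $\eps\asymp r_k$ and $w\asymp\bar w_k:=w(z_k)$. Put
$\en_k=\en(20B_k)$. Lemma~\ref{lem:local} applies to each $B_k$, with
quantities $D_k$ and $\Phi_k$.

\emph{Step 2: proof of \eqref{eq:G}.} In the first integral, the balls with
$r_k\le4\eps_0$ contribute at most $C\eps_0^{2-3\lambda}$ in total. On any
other ball $b\asymp r_k$. By the mass bound, its contribution is at most
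$C\bar w_kr_k^{d+2}\le C\int_{B_k}\omega b^{2-2\lambda}$. This proves the first
estimate.

The weight $w$ need not satisfy (H1), because $\log\eps$ may have large mean
oscillation. However $\bar w=\omega(\Mx\eps)^{-2\lambda}$ does, by
\eqref{eq:bmo} and (H2), and $\bar w\le w$. Use
$x^{2\lambda}\le1+2\lambda x$ and $\Mx\eps\le\eps+\Mx b$ to obtain
\[
 \int\frac{|G|^2}{w}\le\int\frac{|G|^2}{\bar w}
 \le C\int w\Bigl(\frac{\Mx\eps}{\eps}\Bigr)^{2\lambda}|E|^2
 \le C\int w|E|^2+C\lambda\int w\frac{\Mx b}{\eps}|E|^2 .
\]
The function $\Mx b$ is $\frac1{100}$-Lipschitz. If $\Mx b(z_k)\le2r_k$, then
$\Mx b\le C\eps$ on $B_k$. Otherwise $\eps\le\Mx b\asymp\Mx b(z_k)$ on $B_k$,
and \eqref{eq:locen} gives
\[
 \int_{B_k}w\frac{\Mx b}{\eps}|E|^2
 \le C\int_{B_k}\omega\,\eps^{1-2\lambda}\Mx b
 \le C\int_{B_k}\omega(\Mx b)^{2-2\lambda}.
\]
Sum over $k$ and apply (H1) to $\Mx$ on $L^{2-2\lambda}(\omega)$. This proves
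the second estimate.

\emph{Step 3: proof of \eqref{eq:I3}.} Let $J=G-wE$. Then $\nabla\cdot J=0$ and
$\operatorname{curl}J=-\nabla w\wedge E$. Hence
$\Delta J=\nabla\cdot\mathcal H$ with $|\mathcal H|\le C|\nabla w||E|$. On
$4B_k$ write $J=J_0+J_1$, with $J_0\in H_0^1(4B_k)$ and $J_1$ harmonic. Then
\[
 \int_{4B_k}|\nabla J_0|^2\le C\lambda^2\bar w_k^2r_k^{-2}\en_k,\qquad
 \sup_{2B_k}|J_1|^2\le Cr_k^{-d}\int_{4B_k}\bigl(|J|^2+r_k^2|\nabla J_0|^2\bigr).
\]
For $x_i\in B_k$ we have
$|q_i|\le|J|^\eta(x_i)+C\lambda\bar w_k(\eta/r_k)|E|^\eta(x_i)$, where the
superscript $\eta$ denotes mollification. Jensen's inequality and
Lemma~\ref{lem:local} give
\[
 \frac1N\sum_{x_i\in B_k}|q_i|^2
 \le C\int_{2B_k}\Bigl(|J|^2+\lambda^2\bar w_k^2\frac{\eta^2}{r_k^2}|E|^2\Bigr)\mu^\eta
 \le C\int_{4B_k}|J|^2+C\lambda^2\bar w_k^2\frac{\Phi_k}{r_k^2}\en_k .
\]
By \eqref{eq:pot} and \eqref{eq:pairs}, the other terms of $I_3'$ with
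$x_i\in B_k$ are bounded by $C\lambda^2\bar w_k\Phi_kr_k^{-2}\en_k$. Since
$\lambda^2L\le1$ and $\int|J|^2/w\le C\mathcal F$,
\[
 I_3'\le C\mathcal F+C\sum_k\bar w_k(1+D_k)^{1/2}\en_k .
\]
Finally, \eqref{eq:locen} gives
$D_k^{1/2}\en_k\le\delta r_k^{d+2}D_k+C\delta^{-1}\en_k$, and
$\sum_k\bar w_kr_k^{d+2}D_k\le C\mathcal R$.
\end{proof}

\subsection{The differential inequality}
\begin{proposition}\label{prop:dini}
At every $t\in[0,1)$ with $\mathcal F(t)<c_0\lambda$, the upper right
derivative of $\mathcal F$ satisfies
\[
 \frac{\dd^+}{\dd t}\mathcal F+r_N\le C\sqrt L\,\mathcal F+C\eps_0^{2-3\lambda}.
\]
\end{proposition}

\begin{proof}
Let $\eps$ be a minimizer at time $t$. Let $\Xi_h$ be the flow of $u$ from time
$t$ to time $t+h$. As a competitor at time $t+h$ we use
$\eps_h\in\mathcal A$, defined by
\[
 \eps_h(\Xi_hx)=\inf_y\bigl\{\eps(y)+\tfrac1{100}|\Xi_hx-\Xi_hy|\bigr\}.
\]
Below, the terms $O(h^2)$ are uniform in $x$ but may depend on $N$. For small
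$h$, only points with $|x-y|\le200\eps(x)$ matter in the infimum. For these,
\eqref{eq:taylor} gives $|u(x)-u(y)|\le C(1+|S(x)|)\eps(x)$. Hence
\[
 \eps(x)\bigl(1-Ch(1+|S(x)|)\bigr)-O(h^2)\le\eps_h(\Xi_hx)\le\eps(x).
\]
Let $w_h$ and $\omega_h$ be the weights of $\eps_h$ at time $t+h$. Integrate
\eqref{eq:theta} along the trajectory at the fixed scale $\eps(x)$, then change
the scale to $\eps_h(\Xi_hx)$. This gives
\begin{equation}\label{eq:wh}
 \max\Bigl\{\frac{w_h(\Xi_hx)}{w(x)},\frac{\omega_h(\Xi_hx)}{\omega(x)}\Bigr\}
 \le1+h\beta(x)+O(h^2),\qquad \beta=-\frac\lambda4|S|^2+C\lambda L .
\end{equation}

We apply \eqref{eq:wh} to each part of $\mathcal G$. The Jacobian of $\Xi_h$ is
at most $e^h$, and $\eps_h\circ\Xi_h\le\eps$. So the second term of
$\mathcal G$ grows at relative rate at most $C(1+\lambda L)$. At points where
$w$ is differentiable,
\[
 \limsup_{h\downarrow0}\frac{w_h-w}{h}\le\beta w-u\cdot\nabla w .
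\]
These quotients are uniformly bounded and $|E|^2$ is continuous in time with
values in $L^1$, so the inequality may be integrated against $|E|^2$. At the
particles, $x_i(t+h)-\Xi_h(x_i(t))=h(e_i+O(\eps_0))+o(h)$. The Lipschitz bound
on $w_h$ therefore gives
\[
 \limsup_{h\downarrow0}\frac{w_h(x_i(t+h))-w_i}{h}
 \le\beta(x_i)w_i+C\lambda w_i\Bigl(1+\frac{|e_i|}{\eps_i}\Bigr).
\]
Since $\mathcal F(t+h)\le\mathcal G(t+h,\eps_h)$ and
$\lambda L\le\lambda^{-1}$, we obtain
\[
 \frac{\dd^+}{\dd t}\mathcal F\le\dot{\mathcal E}[w]-\int(u\cdot\nabla w)|E|^2
 -\frac\lambda4\int w|S|^2\dd\en+\frac C\lambda\mathcal F
 +\frac14\mathcal R+CI_3' .
\]
Insert Proposition~\ref{prop:energy}. The two transport terms differ by
$O(\mathcal F)$, because $|(\tilde v-u)\cdot\nabla w|\le C\lambda w$. Also
$I_3\le CI_3'$. By Young's inequality and \eqref{eq:pairs},
\[
 I_2\le\delta\lambda\int w|S|^2\dd\en
 +\frac{C_\delta}{\lambda}\Bigl(\int w\dd\en+\int\frac{|G|^2}{w}\Bigr).
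\]
Use Lemma~\ref{lem:min} and take $\delta$ small. We find
$\frac{\dd^+}{\dd t}\mathcal F+\mathcal R\le C\lambda^{-1}\mathcal F
+C\eps_0^{2-3\lambda}$. Finally, $\mathcal R\ge r_N$ because $w\ge1$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the energy on a unit interval.} Let $M_0\le1$. We claim that
every collision-free trajectory satisfies
\begin{equation}\label{eq:unit}
 \sup_{t\le1}\mathcal E+\int_0^1r_N\le e^{C\sqrt{\log N}}\mathcal E(0).
\end{equation}
For bounded $N$ this follows from \eqref{eq:crude} and $\mathcal E\ge\eta^2$.
Let $N$ be large. As long as $\mathcal F<c_0\lambda$,
Proposition~\ref{prop:dini}, \eqref{eq:equiv}, and
$\eps_0^2\le100\,\mathcal E(0)$ give
\[
 \mathcal F(t)+\int_0^tr_N\le e^{C\sqrt L}\mathcal E(0).
\]
If $\mathcal E(0)\le e^{-C_1\sqrt L}$ with $C_1$ large, the right-hand side is
less than $c_0\lambda/2$. By continuity the estimate then holds on $[0,1]$,
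which gives \eqref{eq:unit}. If $\mathcal E(0)>e^{-C_1\sqrt L}$, then
\eqref{eq:crude} bounds the left-hand side of \eqref{eq:unit} by
$C(\mathcal E(0)+1)\le Ce^{C_1\sqrt L}\mathcal E(0)$.

\emph{Step 2: the transport cost.} Let $\dot y_i=v(y_i)$, and put
$Z_N=N^{-1}\sum_i|x_i-y_i|^2+|F_N|+\delta_N$. Apply
Theorem~\ref{thm:cont}(i) with $a=|x_i(0)-y_i(0)|+\int_0^1|e_i|+\eta$. Square
and sum over $i$. With \eqref{eq:unit} and Lemma~\ref{lem:pairs}, this gives
\begin{equation}\label{eq:Z}
 \sup_{t\le1}Z_N+\int_0^1r_N\le e^{C\sqrt{\log N}}Z_N(0).
\end{equation}

\emph{Step 3: iteration and averaging.} For general $M_0$, let
$t_k=(2^k-1)/M_0$ and $\kappa^d=2^k/M_0$. The functions
\[
 \kappa^d\rho(t_k+\kappa^dt,\kappa x),\qquad \kappa^{-1}x_i(t_k+\kappa^dt)
\]
solve \eqref{eq:mf} and \eqref{eq:particles}. By \eqref{eq:decay} the new
density is at most one, and $[t_k,t_{k+1}]$ becomes $[0,1]$. The rescaling
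multiplies the transport cost and $\int r_N$ by powers of $\kappa$. It
multiplies $F_N$ by $\kappa$ if $d=3$, and shifts it by
$-(\log\kappa)/(2\pi N)$ if $d=2$. So \eqref{eq:Z} holds on $[t_k,t_{k+1}]$, up
to a factor depending on $\kappa$. At most $C\log(2+TM_0)$ such intervals cover
$[0,T]$. Multiply the estimates, and integrate against an optimal coupling of
$\rho_N^0$ and $\rho_0^{\otimes N}$. The transported coupling has marginals
$\rho_N(t)$ and $\rho_t^{\otimes N}$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
For a bounded density $\sigma_0\in\mathcal P_2$, counting pairs gives
\begin{equation}\label{eq:iid}
 \int F_N\dd\sigma_0^{\otimes N}=\|K*(\sigma_0-\rho_0)\|_2^2
 -\frac1N\iint g(x-y)\sigma_0(x)\sigma_0(y)\dd x\dd y .
\end{equation}
Take $\sigma_0=\rho_0$ and use $|F_N|\le F_N+C_{M_0}\delta_N$. This gives
$\mathcal D_N(0)\le C_{\rho_0}\delta_N$. For the marginals, project a symmetric
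optimal coupling onto the first $k$ pairs of coordinates.
\end{proof}

\section{Optimality of the amplification factor}\label{sec:lower}
Let $d\ge2$. Let $\mathcal O$ be an ellipsoid with center $z$ and semi-axes
$a_1,\dots,a_d$ along the coordinate directions $\be_1,\dots,\be_d$. The
classical formula for its potential (see \cite{DF}) gives
$K*1_{\mathcal O}(x)=\Lambda(x-z)$ in $\mathcal O$. Here $\Lambda$ is diagonal,
has trace one, and
\[
 \Lambda_{kk}=\frac12\int_0^\infty\frac1{a_k^2+\tau}
 \prod_{l}\frac{a_l}{\sqrt{a_l^2+\tau}}\dd\tau .
\]
Keeping only the factors $l=j$ and $l=k$ in the product, we get
\begin{equation}\label{eq:flat}
 0<\Lambda_{kk}\le\frac{a_ja_k}{2}\int_0^\infty
 \frac{\dd\tau}{\tau^{1/2}(a_k^2+\tau)^{3/2}}=\frac{a_j}{a_k}\qquad(j\ne k).
\end{equation}
Thus a thin ellipsoid adds a strain that is almost of rank one. We alternate
empty and filled ellipsoids, so that these strains accumulate.

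Fix a small $s>0$. In this section $L=\log(1/s)$,
$\Gamma=e^{C_2\sqrt L}$, and $m(t)=1/(1+t)$. The constant $C_2\ge2$ is chosen
so that the exponential factors in Theorem~\ref{thm:cont}, with $p=4$, are less
than $\Gamma$ for all $a\ge s^{2d+2}$.

\subsection{Inserting one ellipsoid}
Let $\rho_0$ be the indicator of a bounded set of volume at most one, invariant
under all coordinate reflections. Suppose that $\rho_0=\iota\in\{0,1\}$ on
$B_r$, where $s\le r\le C$. By uniqueness and symmetry, $v(t,0)=0$. By
Theorem~\ref{thm:cont}(i), applied backward in time, and by \eqref{eq:lagr},
\[
 \rho_t=\iota\,m(t)\quad\text{on }B_{r'},\qquad r'=r/\Gamma .
\]
Hence $v$ is harmonic in $B_{r'}$. The matrix $S(t)=\nabla v(t,0)$ is diagonal
and continuous in $t$, with trace $\iota m$. By \eqref{eq:taylor} and interior
estimates,
\begin{equation}\label{eq:lin}
 |v(t,x)-S(t)x|\le C|x|^2/r'\qquad(|x|\le r'/2).
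\end{equation}
Assume $|S|\le\sqrt L$, and put $\varsigma=1-2\iota$. Given a coordinate
ellipsoid $\mathcal O_0$, let $\mathcal O_t$ evolve by
\begin{equation}\label{eq:ode}
 \dot z=Sz,\qquad \dot a_k=(S_{kk}+\varsigma m\Lambda_{kk})a_k .
\end{equation}
On $[0,1]$, $|z|$ and the semi-axes change by factors between $1/\Gamma$ and
$\Gamma$.

\begin{lemma}\label{lem:insert}
Let $k_0=4d+25$, $s\le\ell\le r\Gamma^{-k_0}$, and
$\mathcal O_0\subset B_{\Gamma^3\ell}$. Let $\rho'$ be the solution with datum
$\rho_0+\varsigma1_{\mathcal O_0}$, assumed to have mass at most one. Put
$\sigma=\rho+\varsigma m1_{\mathcal O_t}$. If $s$ is small, then
\[
 \sup_{t\le1}\|K*(\rho'_t-\sigma_t)\|_4\le\ell^{1+d/4}\Gamma^{-d-4}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal O_t\subset B_{\bar\ell}$, where
$\bar\ell=2\Gamma^4\ell\le r'/2$. Let $\theta=\varsigma m1_{\mathcal O_t}$ and
$h=K*\theta$. By \eqref{eq:ode}, the field $Sx+h$ transports $\mathcal O_t$.
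Its divergence in $\mathcal O_t$ is $(\iota+\varsigma)m=(1-\iota)m$. Since
$m'=-m^2$,
\[
 \partial_t\theta+\nabla\cdot\bigl(\theta(Sx+h)\bigr)=-\iota m\theta
 =-\iota m\,\nabla\cdot h .
\]
Consequently
\[
 \partial_t\sigma+\nabla\cdot(\sigma K*\sigma)=\nabla\cdot R,\qquad
 R=\theta(v-Sx)+(\rho-\iota m)h .
\]
The second term of $R$ vanishes on $B_{r'}$. Outside this ball,
$|h|\le C\bar\ell^d|x|^{1-d}$. Together with \eqref{eq:lin}, this gives
\[
 \|R\|_4\le C\bar\ell^{1+d/4}\Bigl(\frac{\bar\ell}{r'}
 +\Bigl(\frac{\bar\ell}{r'}\Bigr)^{3d/4-1}\Bigr)
 \le C\ell^{1+d/4}\Gamma^{d+4+(5-k_0)/2}\le\ell^{1+d/4}\Gamma^{-d-5}.
\]
Apply Theorem~\ref{thm:cont}(ii) with $\rho'$ as the reference solution.
\end{proof}

\subsection{Proof of the lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: accumulation of strain.} Let $B_{r_0}$ have volume one, and let
$\rho^{(0)}_0=1_{B_{r_0}}$. The corresponding strain is $S^{(0)}=mI/d$. Put
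$r_j=r_0\Gamma^{-k_0j}$ and $n=\lfloor c\sqrt L\rfloor$. Here $c$ is so small
that $r_{2n+2}\ge s$ and $2n+3\le\sqrt L$ for small $s$.

For $1\le j\le2n+1$, we obtain $\rho^{(j)}$ from $\rho^{(j-1)}$ by
Lemma~\ref{lem:insert}, with $r=r_{j-1}$ and $\ell=r_j$. The ellipsoid is
centered at the origin, with one semi-axis equal to $r_j$ and the others equal
to $\Gamma^3r_j$. For odd $j$ it is removed, and its short axis is $\be_2$. For
even $j$ it is filled, and its short axis is $\be_1$.

Denote the short direction by $\be$. On $[0,1]$ the short semi-axis stays
smaller than the others by a factor $\Gamma$. By \eqref{eq:flat},
$\Lambda=\be\otimes\be+O(1/\Gamma)$. Both $\rho^{(j)}_t$ and $\sigma_t$ are
constant on $B_{r_j/\Gamma}$, so $K*(\rho^{(j)}-\sigma)$ is harmonic there. By
Lemma~\ref{lem:insert} and interior estimates, its gradient at the origin is
$O(1/\Gamma)$. Therefore
\[
 S^{(j)}=S^{(j-1)}+\varsigma m\,\be\otimes\be+O(1/\Gamma).
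\]
In particular $|S^{(j)}|\le j+2\le\sqrt L$, and the induction continues. The
last solution $\bar\rho=\rho^{(2n+1)}$ vanishes near the origin, and its strain
there is
\[
 S=m\bigl(I/d+n\,\be_1\otimes\be_1-(n+1)\,\be_2\otimes\be_2\bigr)+O(n/\Gamma).
\]
For small $s$ we thus have $S_{kk}\le2$ for $k\ge2$, and
\[
 A:=\exp\int_0^TS_{11}\dd t\quad\text{satisfies}\quad
 e^{-1}(1+T)^n\le A\le\Gamma .
\]

\emph{Step 2: two nearby solutions.} Let $\rho^\pm$ have data
$\bar\rho_0+1_{B(\pm10s\be_1,s)}$. Translating the small ball shows that
\begin{equation}\label{eq:close}
 W_2^2(\rho_0^+,\rho_0^-)+\|K*(\rho_0^+-\rho_0^-)\|_2^2\le Cs^{d+2}.
\end{equation}
Apply Lemma~\ref{lem:insert} with $\ell=s$, and denote the approximate
solutions by $\sigma^\pm$. Put $z=10As\be_1$. By \eqref{eq:ode}, at time $T$
the inserted mass $|B_s|$ of $\sigma^\pm$ lies in $B(\pm z,2As)$, and
$\bar\rho_T=0$ on $B_{20As}$. For any cutoff $\varphi$ supported in $B(z,5As)$
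with $|\nabla\varphi|\le C/(As)$,
\[
 \Bigl|\int\varphi\,(\rho_T^\pm-\sigma_T^\pm)\Bigr|
 \le\|\nabla\varphi\|_{4/3}\,s^{1+d/4}\Gamma^{-d-4}\le Cs^d/\Gamma .
\]
Hence $\rho_T^+(B(z,3As))\ge\frac34|B_s|$ and
$\rho_T^-(B(z,4As))\le\frac14|B_s|$. Every coupling must move mass
$\frac12|B_s|$ by at least $As$, so
\begin{equation}\label{eq:far}
 W_2^2(\rho_T^+,\rho_T^-)\ge cs^{d+2}(1+T)^{2n}.
\end{equation}
The common mass of $\rho^\pm$ lies in $[1/2,1]$. A spatial dilation makes it
one, preserves the bound $\rho^\pm\le1$, and changes only the constants in
\eqref{eq:close} and \eqref{eq:far}.

\emph{Step 3: the particle law.} Choose $s^{d+2}=\delta_N$, so that
$n\asymp\sqrt{\log N}$. Let $\rho_N^0=(\rho_0^+)^{\otimes N}$. By
\eqref{eq:close}, \eqref{eq:iid}, and Lemma~\ref{lem:pairs}, we have
$\mathcal D_N(0)\le C\delta_N$ for both reference solutions $\rho^+$ and
$\rho^-$. Tensorization of $W_2$ and the triangle inequality give
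\[
 W_2(\rho_T^+,\rho_T^-)\le\sum_\pm\frac1{\sqrt N}
 W_2\bigl(\rho_N(T),(\rho_T^\pm)^{\otimes N}\bigr).
\]
By \eqref{eq:far}, one of the two reference solutions satisfies the stated
lower bound.
\end{proof}

\section{Conclusion}
For repulsive Coulomb particles in two and three dimensions, a merely bounded
limiting density costs a factor $\exp(C\sqrt{\log N})$ in the mean-field
estimate, and this cost cannot be avoided in general. The Osgood loss of
exponent disappears because no single trajectory stays in the largest strain
for long.

Three questions remain. The first is the upper bound for $d\ge4$. The growth
exponent $(d-1)/2$ in \eqref{eq:growth} controls the local potential only when
it is at least $d-2$, so another way of handling particle clusters is needed.
The second is whether a subpolynomial loss occurs when the particles are
sampled independently from the reference density itself. The third is the
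optimal dependence of \eqref{eq:main} on $T$.

\end{document}
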